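# THE VACUUM FIELD PRINCIPLES, MAXWELL EQUATIONS AND THE LEAST INDUCTANCE PROPERTY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Passive field laws with a finite signal velocity that obey the three vacuum principles of Prykarpatsky and Bogolubov are analyzed. No linearity, differential form of the dynamics or space-time symmetry is assumed. A Poynting inequality is derived, and the energy needed to maintain a steady current is shown to be at least its Neumann value. Equality for three coils, which may lie in an arbitrarily small ball, is proved to force the Maxwell equations for all currents throughout space-time. Two coils never suffice.

## 1. Introduction

The electromagnetic theory of light grew out of a coincidence: the ratio of the electric and magnetic units turned out to be the velocity of light. It is natural to ask how much of the theory this coincidence already contains.

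Prykarpatsky and Bogolubov [1, 2] proposed to derive the Maxwell equations from the Lorenz condition, a wave equation for the scalar potential, and charge conservation. Their calculation gives the Ampère–Maxwell law with $J+\nabla\times S$ in place of the current $J$, and the unknown $S$ is removed by redefining $J$. For a prescribed current this step is not available. The theorems of Heras and Burns [3, 4] construct a Maxwell field for any conserved current, but do not exclude other fields. Uniqueness has been obtained from special relativity [5] and, recently, from local energy and momentum balances with quadratic, rotation covariant densities [6].

The work closest to ours concerns causal linear response. Creminelli, Janssen, Salehian and Senatore [7] derived the static bound $\varepsilon\ge1/\mu$, with a sum rule for the difference, for passive media that are linear, stationary, homogeneous and isotropic. Heller, Serantes, Spaliński and Withers [8] showed that a causal dispersion branch with luminal slope admits no higher corrections; see also [9]. These arguments use the Fourier transform of a translation invariant linear response.

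Below we prove a sharp static bound and settle its equality case without linearity or any of these symmetries. This supplies a condition that forces $\nabla\times S=0$ in [1], and the condition involves only three steady current shapes. We borrow Bernstein's inequality [10], Peetre's description of local operators [11], the Hilbert space realization of a passive response (compare [12]), and a comparison argument in the manner of Minty [13].

## 2. The Maxwell theory: principles and main statement

We put $c=1$ and $L^2:=L^2(\mathbb R^3;\mathbb R^3)$. Hilbert space products and norms are written $(\cdot,\cdot)$ and $\|\cdot\|$, and Sobolev spaces $\mathsf H^s$. A *gradient* is a curl-free element of $L^2$, that is, a limit of fields $\nabla\varphi$ with $\varphi\in C_c^\infty$. Let $\mathcal J$ consist of the elements of $L^2_{loc}(\mathbb R;L^2)$ that vanish for all sufficiently negative $t$.

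A *field law* assigns to each current $J\in\mathcal J$ distributions $\rho,W,A$, vanishing in the remote past, such that
$$E[J]:=-\partial_tA-\nabla W\in\mathcal J,\qquad E[0]=0.$$
With $B:=\nabla\times A$, the homogeneous Maxwell equations hold identically. The work done by the sources is $w_J(t):=-\int_{-\infty}^t(E,J)\,ds$. We impose six principles, of which the first three are those of [1].

1. *Lorenz condition:* $\partial_tW+\nabla\cdot A=0$.
2. *Scalar wave equation:* $\partial_t^2W-\nabla^2W=\rho$.
3. *Charge conservation:* $\partial_t\rho+\nabla\cdot J=0$.
4. *Finite signal velocity:* if two currents agree on a cone $|x-x_0|<t_0-t$, then so do their fields $E$.
5. *Incremental passivity:* $\int_{-\infty}^t(E[J]-E[J'],J-J')\,ds\le0$ for all $J,J',t$.
6. *Continuity:* for each bounded interval $I$, the map $J\mapsto E[J]|_I$ of $L^2(I;L^2)$ into itself is Lipschitz on bounded sets. Currents are here extended by zero.

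For a linear law the fifth principle says only that $w_J\ge0$, and the sixth then follows from the closed graph theorem.

The second principle gives $\nabla\cdot E-\rho=-\partial_t(\partial_tW+\nabla\cdot A)$. Hence the first three imply the Gauss law
$$(E(t),g)=-\int_{-\infty}^t(J,g)\,ds\quad\text{for every gradient }g.\tag{2.1}$$
They imply nothing more about $E$. Indeed, given (2.1), define $\rho$ and $W$ as retarded solutions and put $A=-\int_{-\infty}^t(E+\nabla W)\,ds$. We call a law *Maxwellian* if also $\nabla\times B-\partial_tE=J$ for every $J$.

**Remark 2.1.** For $0<v<1$, the retarded solution $E_v$ of $\partial_tE=v^2\nabla\times B-J$, $\partial_tB=-\nabla\times E$ satisfies all six principles and is not Maxwellian. Some further condition is therefore necessary.

A *coil* is a nonzero solenoidal field $j\in C_c^\infty(\mathbb R^3;\mathbb R^3)$. Its Biot–Savart potential, field and dipole moment are
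$$a:=(-\nabla^2)^{-1}j,\qquad h:=\nabla\times a,\qquad\mu:=\tfrac12\int x\times j\,dx.$$
They satisfy $\nabla\times h=j$, $(a,j)=\|h\|^2$ and
$$a=\frac{\mu\times x}{4\pi|x|^3}+\tilde a,\qquad\partial^\alpha\tilde a=O(|x|^{-3-|\alpha|})\quad(x\to\infty).\tag{2.2}$$
We compare the Neumann energy
$$\mathcal N(j):=\tfrac12\|h\|^2=\frac1{8\pi}\iint\frac{j(x)\cdot j(x')}{|x-x'|}\,dx\,dx'$$
with the least supply of energy that, under the given law, allows $j$ to be held for arbitrarily long times:
$$\mathcal E(j):=\sup_{\tau>0}\ \inf\Big\{\max_{|t|\le\tau}w_J(t):\ J\in\mathcal J,\ J(t)=j\text{ for }|t|\le\tau\Big\}.$$
Three coils form a *frame* if their fields $h_i(x)$ are linearly independent at every $x$ and their moments $\mu_i$ are linearly independent. This notion does not depend on the law.

**Theorem 2.2.** *Let a field law satisfy the six principles.*

*(i) For each $J$ there is a unique solenoidal $H[J]\in\mathcal J$ with $\nabla\times H-\partial_tE=J$. For any two currents and almost every $t$,*
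$$\tfrac12\|E-E'\|^2+\tfrac12\|H-H'\|^2\le-\int_{-\infty}^t(E-E',J-J')\,ds.\tag{2.3}$$

*(ii) Every coil satisfies $\mathcal E(j)\ge\mathcal N(j)$.*

*(iii) Fix a frame $j_1,j_2,j_3$. The law is Maxwellian if and only if $\mathcal E(nj_i)=\mathcal N(nj_i)$ for $i=1,2,3$ and all integers $n\neq0$.*

*Moreover, every ball contains a frame. For any two coils there is a non-Maxwellian linear law that obeys the six principles and has $\mathcal E=\mathcal N$ on their whole span.*

For any smooth $\chi(t)$ vanishing in the remote past, the Maxwell equations have the solution
$$J=\chi j+\chi''a,\qquad E=-\chi'a,\qquad B=\chi h.\tag{2.4}$$
Taking $\chi=1$ on $[-\tau,\tau]$ shows that $\mathcal E\le\mathcal N$ for the Maxwellian law. Thus the "only if" part of (iii) follows from (ii).

## 3. Finite signal velocity and gauge invariant operators

A bounded operator $T$ on $L^2$ has *reach* $r$ if $(Tf,f')=0$ whenever the supports of $f,f'$ are more than $r$ apart. A bounded operator $D$ from $L^2$ to a Hilbert space is *gauge invariant of reach $r$* if it annihilates gradients and $D^*D$ has reach $r$. Real operators and forms are complexified when necessary. We identify vector fields with 1-forms, and write $Q(f):=Q(f,f)$ and $\mathrm{ad}_\psi T:=\psi T-T\psi$.

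Bernstein's theorem [10, Ch. 11] concerns entire functions $\Phi$ of exponential type at most $r$ that are bounded on $\mathbb R$. It states that $|\Phi'|\le r\sup_{\mathbb R}|\Phi|$ on $\mathbb R$, and that equality at one point forces $\Phi(\lambda)=\alpha e^{ir\lambda}+\beta e^{-ir\lambda}$. Such functions with a common bound form a compact family under locally uniform convergence.

**Lemma 3.1.** *Let $T$ have reach $r$, and let $D$ be gauge invariant of reach $r$.*

*(a) For smooth real $\psi_l$ with bounded gradients,*
$$|((\mathrm{ad}_{\psi_1}\cdots\mathrm{ad}_{\psi_n}T)u,u)|\le C_nr^n\|T\|\int|u(x)|^2\prod_l\sup_{|x'-x|\le5r}|\nabla\psi_l(x')|\,dx.$$

*(b) For $|\nu|=1$, the function $\lambda\mapsto(Te^{i\lambda\nu\cdot x}f,e^{i\lambda\nu\cdot x}f)$ extends to an entire function of type at most $r$.*

*(c) If $f$ is smooth and supported in $|x|\le R$, then $\|Df\|\le Cr\|D\|R^{3/2}\|\nabla f\|_\infty$.*

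*(d) If $f,f'\in C_c^\infty$ and the supports of their curls are more than $r$ apart, then $(Df,Df')=0$.*

*Proof.* (a) Cut space into cubes of side $r$. Each interacts under $T$ with boundedly many others. On an interacting pair, subtract constants from the $\psi_l$. This leaves the commutator unchanged and makes $|\psi_l|\le Cr\sup|\nabla\psi_l|$ there. Now sum over the pairs.

(b) For compactly supported $f$, replace $\nu\cdot x$ by a step function of step $\delta$. The result is a trigonometric polynomial with frequencies at most $r+\delta$, bounded by $\|T\|\|f\|^2$. Let $\delta\to0$, and then approximate a general $f$.

(c) Put $T=D^*D$. For a gradient $g$ we have $Tg=0$, so
$$\|D(\psi g)\|^2=-\tfrac12((\mathrm{ad}_\psi^2T)g,g).$$
Write $f=\sum_pf_pg_p$ with $g_p=\nabla(x_p\zeta(x/R))$, where $\zeta$ is a cutoff equal to one on the unit ball, and apply (a).

(d) Again put $T=D^*D$. The field $Tf$ vanishes at distance more than $r$ from the support of $\nabla\times f$, because a curl-free field on a ball has a potential. The dilations $f_R(x):=R^{-1}f(x/R)$ satisfy
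$$R\,\partial_Rf_R=-\nabla(x\cdot f_R)+x\times(\nabla\times f_R).$$
These two facts show that $(Tf_R,f'_R)$ is constant for $R\ge1$. By (c) it tends to zero as $R\to\infty$. ∎

**Lemma 3.2.** *Let $Q$ be a continuous real bilinear form on the test 1-forms of a connected oriented 3-manifold. Suppose it vanishes when the arguments have disjoint supports, and when either argument is $d\varphi$ with $\varphi\in C_c^\infty$. Suppose also that, in some chart about each point, $Q(e^{i\lambda k\cdot x}\omega,e^{i\lambda k\cdot x}\omega')=O(\lambda^n)$ as $\lambda\to\infty$, for all $k,\omega,\omega'$.*

*(a) If $n=1$, then $Q(\omega,\omega')=\theta\int\omega'\wedge d\omega$ with a constant $\theta$.*

*(b) If $n=2$ and $Q$ is symmetric and nonnegative, then*
$$Q(\omega,\omega')=\int m(d\omega,d\omega')+\theta\int\omega'\wedge d\omega,\tag{3.1}$$
*where $\theta$ is constant and $m$ is a measure with values in the nonnegative symmetric forms.*

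*Proof.* The Schwartz kernel of $Q$ is supported on the diagonal. Locally, therefore, $Q(f,f')=(\mathcal Lf,f')$, where $\mathcal L$ is a differential operator with distribution coefficients [11, Theorem 5.2.3]. The growth condition bounds its order by $n$.

(a) Write $(\mathcal Lf)_p=b_{pqs}\partial_qf_s+b_{ps}f_s$. From $\mathcal L\nabla=0$ we get $b_{ps}=0$ and antisymmetry of $b_{pqs}$ in $q,s$. From $\nabla\cdot\mathcal L=0$ we get antisymmetry in $p,q$ and $\partial_pb_{pqs}=0$. Thus $\mathcal L=\theta\,\nabla\times$ with $\nabla\theta=0$.

(b) The principal symbol $\sigma(k)$ is a symmetric matrix, quadratic in $k$, with $\sigma(k)k=0$. For constant coefficients, the map $\sigma\mapsto\sigma(k)k$ acts from a space of dimension 36 to one of dimension 30. It is onto: the monomial $k_lk_qk_se_p$ is the image of the symmetric part of
$$k_l(k_q\,e_s\otimes e_p+k_s\,e_q\otimes e_p-k_p\,e_q\otimes e_s).$$
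Its kernel thus has dimension six, and so consists exactly of the symbols $v\cdot\sigma(k)v=m(k\times v,k\times v)$ with $m$ symmetric.

This defines a distribution $m$, globally because the principal symbol is invariant. Testing $Q\ge0$ on $\zeta e^{i\lambda k\cdot x}v$, with $\zeta\in C_c^\infty$ and $\lambda\to\infty$, shows that $m$ is nonnegative. Hence it is a measure. Subtract the first term of (3.1) and apply (a). ∎

There are test fields $f,f'$ on $\mathbb R^3$ whose curls are disjoint linked flux tubes, so that $\int f'\cdot\nabla\times f\ne0$. Lemma 3.1(d) therefore has the following consequence:

(∗) *The Chern–Simons coefficient $\theta$ in (3.1) vanishes whenever $Q$, on test fields in $\mathbb R^3$, is a limit of multiples of forms $(D_n\cdot,D_n\cdot)$ with $D_n$ gauge invariant of reach tending to zero.*

**Lemma 3.3.** *Let $D_n$ be gauge invariant of reach $r_n\to0$, with $\|D_n\|\le2$. Along a subsequence,*
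$$r_n^{-2}\|D_nf\|^2\to\int m(\nabla\times f,\nabla\times f)\,dx\qquad(f\in C_c^\infty),$$
*where $m(x)$ is a measurable symmetric matrix with $0\le m\le\mathbf 1$.*

*Proof.* By Lemma 3.1(c), a subsequence converges to a continuous form $Q$, which is local and vanishes on gradients. The function $\|D_ne^{i\lambda\nu\cdot x}f\|^2$ takes values in $[0,4\|f\|^2]$. By Lemma 3.1(b) and Bernstein's theorem, its second derivative is at most $2r_n^2\|f\|^2$. Hence
$$Q(e^{i\lambda\nu\cdot x}f)+Q(e^{-i\lambda\nu\cdot x}f)\le2Q(f)+2\lambda^2\|f\|^2.$$
Lemma 3.2 and (∗) give (3.1) with $\theta=0$. Letting $\lambda\to\infty$ gives $\int m(\nu\times f,\nu\times f)\le\|f\|^2$. Every unit vector is a cross product of two unit vectors, so $m\le\mathbf 1\,dx$. ∎

## 4. Passivity and dynamical field equations

Fix a bounded open interval $I$ and put $\mathcal X:=L^2(I;L^2)$. Call a bounded linear operator $L$ on $\mathcal X$ *admissible* if $E=LJ$ satisfies (2.1) and the fourth and fifth principles on $I$.

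**Lemma 4.1.** *For any $J,J'\in\mathcal X$ there is an admissible $L$ with $L(J-J')=E[J]-E[J']$ on $I$. Every bounded linear identity between current and field that holds for the law also holds for $L$.*

*Proof.* A locally Lipschitz map between separable Hilbert spaces is Gâteaux differentiable outside a set that is null for every nondegenerate Gaussian measure [14, Ch. 6]. By Fubini's theorem, there are arbitrarily small $P\in\mathcal X$ such that $E$ is differentiable at almost every point of the segment from $J'+P$ to $J+P$.

Let $L_P$ be the average of the derivative over this segment. Then $L_P(J-J')=E[J+P]-E[J'+P]$, and the $L_P$ are uniformly bounded. Take a weak operator limit as $P\to0$. Admissibility and linear identities pass to derivatives, averages and weak limits. ∎

**Lemma 4.2.** *For admissible $L$ there is a strongly continuous family of isometries $U(t):L^2\to\mathcal X$, $t\in I$, such that*
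$$(LJ)(t)=U(t)^*\xi(t),\qquad\xi(t):=-\int_{\inf I}^tU(s)J(s)\,ds.\tag{4.1}$$
*The operator $U(t)^*U(s)$ has reach $|t-s|$, and $U(t)g$ is independent of $t$ for gradients $g$. For $f\in\mathsf H^1$ the curve $U(t)f$ is Lipschitz, and for almost every $t$*
$$\|\dot U(t)f\|\le\|\nabla\times f\|,\qquad U(t)^*\dot U(t)f=0.\tag{4.2}$$

*Proof. Construction.* Put $\mathcal U:=(-L-L^*)^{1/2}$. For a gradient $g$ and a scalar function $\alpha(t)$, (2.1) gives $\|\mathcal U(\alpha g)\|=|\int\alpha|\,\|g\|$. Hence $\mathcal U(\alpha g)=(\int\alpha)Vg$ for an isometry $V$ on gradients. Taking $\alpha$ supported later than $J$, we get from (2.1) and causality
$$(\mathcal UJ,Vg)=\int_I(J,g)\,dt.\tag{4.3}$$
By density this holds for all $J$.

Define $U_\epsilon(t)f:=\epsilon^{-1}\mathcal U(1_{[t,t+\epsilon]}f)$. Then $\|U_\epsilon(t)\|\le C\epsilon^{-1/2}$, and by the fourth principle $U_\epsilon(t)^*U_{\epsilon'}(s)$ has reach $|t-s|+\max(\epsilon,\epsilon')$. Thus $U_\epsilon(t)-U_{\epsilon/2}(t)$ is gauge invariant of reach $\epsilon$. For test fields $f$ supported in $|x|\le R$, Lemma 3.1(c) gives
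$$\|(U_\epsilon(t)-U_{\epsilon/2}(t))f\|\le C\epsilon^{1/2}R^{3/2}\|\nabla f\|_\infty.$$
So $U(t)f:=\lim_nU_{2^{-n}}(t)f$ exists, and is continuous in $t$ and in $f\in C_c^\infty$.

*Isometry.* Fix $t$ and a real $\psi\in C_c^\infty$. By Lemma 3.1(a), the second derivative of $\lambda\mapsto\|U_\epsilon e^{i\lambda\psi}f\|^2$ is $O(\epsilon)$. The limit function is affine and nonnegative, hence constant. Polarizing and differentiating in $\lambda$ gives
$$(U\psi f,Uf')=(Uf,U\psi f').$$
For $f=g=\nabla\varphi$, (4.3) now yields $(U\psi g,Uf')=(\psi g,f')$. Every test field is a sum of three fields $\psi g$, so $U(t)$ extends to an isometry. Strong continuity, the reach property and $U(t)g=Vg$ follow by approximation.

*Representation.* Moving averages in time converge strongly to the identity, so $\mathcal UJ=\int_IU(t)J(t)\,dt$. Let $L'J$ denote the right side of the first formula in (4.1). Then
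$$-(L'J,J)=\tfrac12\|\mathcal UJ\|^2=-(LJ,J),$$
so $\Lambda:=L-L'$ is skew-adjoint.

If $J$ has compact support, then $\Lambda J$ is supported in the causal future of that support. Since $\Lambda=-\Lambda^*$, it is also supported in the causal past. Subdividing $J$ into small space-time cubes shows that $\Lambda$ does not enlarge supports. It therefore commutes with the indicator functions of cubes. Both $L$ and $L'$ obey (2.1), so $\Lambda^*(\alpha g)=0$. On a cube, every constant vector has the form $\alpha g$. Hence $\Lambda=0$.

*Derivative.* The operator $U(s)-U(t)$ is gauge invariant of reach $|s-t|$ and has norm at most 2. By Lemma 3.3, at every $t$,
$$\limsup_{s\to t}\frac{\|U(s)f-U(t)f\|}{|s-t|}\le\|\nabla\times f\|.$$
This gives the Lipschitz bound for test fields, and then for $f\in\mathsf H^1$. By separability, for almost every $t$ the derivative exists for all such $f$ at once.

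At such a time the form $(\dot Uf,Uf')$ is antisymmetric, local, and bounded by $\|\nabla\times f\|\,\|f'\|$. By Lemma 3.2(a) it equals $\theta\int f'\cdot\nabla\times f$, which is symmetric. It therefore vanishes. ∎

**Proof of Theorem 2.2(i).** For $E=LJ$ and $f\in\mathsf H^1$, (4.1) gives
$$\frac d{dt}(E,f)+(J,f)=(\xi,\dot Uf),\qquad\tfrac12\|\xi(t)\|^2=-\int_{\inf I}^t(E,J)\,ds.\tag{4.4}$$
By (4.2), only the component of $\xi$ orthogonal to the range of $U$ contributes to $(\xi,\dot Uf)$. Thus
$$|(\xi,\dot Uf)|\le(\|\xi\|^2-\|E\|^2)^{1/2}\|\nabla\times f\|.$$
The Riesz theorem provides a solenoidal $H(t)$, measurable in $t$, with $(H,\nabla\times f)=(\xi,\dot Uf)$ and $\|E\|^2+\|H\|^2\le\|\xi\|^2$.

Apply this with the operators of Lemma 4.1, on intervals that begin before the currents do. The pair $(J,0)$ gives $H[J]$. The pair $(J,J')$ then gives (2.3), because a solenoidal $L^2$ field is determined by its curl. ∎

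**Proof of Theorem 2.2(ii).** Suppose $\mathcal E(j)<\infty$. Choose currents $J_n$ with $J_n=j$ and $w_{J_n}\le\mathcal E(j)+1/n$ on $[-n,n]$. On that interval, $y_n:=(E_n,a)$ satisfies
$$\dot y_n=(H_n,h)-\|h\|^2\le\mathcal E(j)-\mathcal N(j)+\tfrac1n-\tfrac12\|E_n\|^2-\tfrac12\|H_n-h\|^2,\tag{4.5}$$
where we used (2.3) with $J'=0$. The same inequality bounds $y_n$ and $\dot y_n$ there, uniformly in $n$. Average (4.5) over $[-n,n]$ and let $n\to\infty$. ∎

Equality in this static bound constrains every process, however fast.

**Lemma 4.3.** *If $\mathcal E(nj)=\mathcal N(nj)$ for all integers $n\ne0$, then every $J\in\mathcal J$ satisfies*
$$\frac d{dt}(E,a)+(J,a)=-\int_{-\infty}^t(E,j)\,ds.\tag{4.6}$$

*Proof.* By (4.5), every locally uniform limit $y$ of a subsequence of the $y_n$ is bounded and satisfies $\dot y\le-y^2/(2\|a\|^2)$ on $\mathbb R$. It is therefore monotone with limit zero at both ends, so $y=0$. Integrating (4.5) over bounded intervals now shows that $E_n\to0$ and $H_n\to h$ in $L^2_{loc}(\mathbb R;L^2)$.

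Apply (2.3) to $J$ and $J_n$, and pass to the limit along a subsequence. For almost every $t$,
$$\tfrac12\|H-h\|^2\le w_J(t)+\tfrac12\|h\|^2+\int_{-\infty}^t(E,j)\,ds.$$
Hence
$$-(H,h)-\int_{-\infty}^t(E,j)\,ds\le w_J(t).$$
The left side is linear in $j$, and the right side is independent of $j$. Since $j$ may be replaced by any nonzero integer multiple, the left side vanishes. By (i), this is (4.6). ∎

## 5. The Maxwell equations revisited: three coils

Assume the equalities in Theorem 2.2(iii). Fix a current and an interval $I$ that begins before it does. By Lemmas 4.1 and 4.3, its field is produced by an admissible $L$ that satisfies (4.6) for all currents and all three coils. Let $U$ be given by Lemma 4.2. We shall prove that
$$\ddot U(t)f=-U(t)\,\nabla\times\nabla\times f\qquad(f\in C_c^\infty).\tag{5.1}$$

**Step 1: the coil potentials.** Let $J=\alpha''a_i+\alpha j_i$ with $\alpha\in C_c^\infty(I)$. Differentiating (4.6) and testing with $\alpha$ gives
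$$(LJ,J)=\int\alpha'(J,a_i)\,dt=\int\big(\alpha'\alpha''\|a_i\|^2+\alpha'\alpha\|h_i\|^2\big)dt=0.$$
Thus $\int U(t)J(t)\,dt=0$ for every $\alpha$. This means that $U(t)a_i$ is of class $C^2$ with $\ddot Ua_i=-Uj_i$. Since $\|Ua_i\|$ is constant,
$$\|\dot Ua_i\|^2=-(Ua_i,\ddot Ua_i)=\|h_i\|^2.\tag{5.2}$$

**Step 2: short waves.** Fix $t\in I$. Let $s_n,s_n'\to t$ with $r_n:=|s_n-s_n'|>0$, and apply Lemma 3.3 to $D_n=U(s_n)-U(s_n')$. By (4.2) the convergence extends to $f\in\mathsf H^1$. Taking $f=a_i$ and using (5.2), we get $\int m(h_i,h_i)\,dx=\|h_i\|^2$. Since $m\le\mathbf 1$ and the $h_i(x)$ form a basis, $m=\mathbf 1$ for every subsequential limit.

Let $\nu\perp e$ be real unit vectors, and let $f=\zeta e$ with $\zeta\in C_c^\infty$ and $\|f\|=1$. The functions
$$\Phi_n(\kappa):=1-\tfrac12\|D_ne^{i\kappa\nu\cdot x/r_n}f\|^2$$
have type at most one and are bounded by one, as are their derivatives. Since $m=\mathbf 1$,
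$$r_n^{-2}\big(\Phi_n(r_n)+\Phi_n(-r_n)-2\Phi_n(0)\big)\to-\|\nu\times f\|^2=-1.$$
Every limit $\Phi$ thus has $\Phi''(0)=-1$. The equality case of Bernstein's theorem, applied to $\Phi'$, gives $\Phi(\kappa)=\cos\kappa$. Consequently, for $k\perp e$ and $u_r:=e^{ik\cdot x/r}f$,
$$\operatorname{Re}\big(U(t+rs)u_r,U(t+rs')u_r\big)\to\cos(|k|(s-s'))\qquad(r\to0).\tag{5.3}$$

**Step 3: the defect operator.** Let $C_r:=\cos(r\,\nabla\times)$. It is the identity on gradients and the Fourier multiplier $\cos(r|k|)$ on solenoidal fields. Being a block of the Maxwell evolution group, it has reach $r$. Hence
$$D_r:=U(t+r)+U(t-r)-2U(t)C_r$$
is gauge invariant of reach $2r$, with norm at most 4. By Step 1 and the expansion $2(C_r-1)a_i=-r^2j_i+o(r^2)$,
$$\|D_ra_i\|=o(r^2).\tag{5.4}$$
Our aim is to extend (5.4) to all test fields.

For $u_r$ as above, $C_ru_r-\cos|k|\,u_r\to0$. So (5.3) gives
$$\|D_ru_r\|^2\to2+2\cos2|k|-4\cos^2|k|=0.$$
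If instead $e$ is parallel to $k\ne0$, then $u_r$ is within $O(r)$ of a gradient, and again $D_ru_r\to0$. By linearity and density, $\|D_re^{ik\cdot x/r}u\|^2\to0$ for every $u\in L^2$ and $k\neq0$.

Along each line through $k=0$, these functions are uniformly bounded and of type at most 2. Their fourth derivatives at zero therefore tend to zero as well. With $T_r:=D_r^*D_r$, this says that
$$r^{-4}((\mathrm{ad}_\psi^4T_r)u,u)\to0\qquad(u\in L^2)\tag{5.5}$$
for linear $\psi$.

The same holds for every smooth real $\psi$ with bounded gradient. Indeed, by Lemma 3.1(a) the forms in (5.5) are uniformly bounded, so we may take $u$ compactly supported. Choose a grid such that $\nabla\psi$ oscillates by at most $\delta$ on each cell meeting the support. Change $u$ by at most $\delta$ in norm so that it vanishes near the cell walls. For small $r$ the cells do not interact. By Lemma 3.1(a), replacing $\psi$ by a linear function in each cell causes a total error $O(\delta)$. Now let $\delta\to0$.

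**Step 4: adding a point at infinity.** We shall normalize the defect and pass to a limit, so we must prevent it from escaping to infinity. Let $Y:=\mathbb R^3\cup\{\infty\}$ be the closed oriented 3-manifold with the chart $y=x/|x|^{3/2}$ at $\infty$. In this chart (2.2) becomes
$$a_i\cdot dx=\frac1{4\pi}(\mu_i\times y)\cdot dy+b_i\cdot dy,\qquad\partial^\alpha b_i=O(|y|^{3-|\alpha|}).$$
Hence the 1-forms $a_i$ belong to $\mathsf H^4(Y)\subset C^2(Y)$. The frame condition says exactly that $da_1,da_2,da_3$ are independent at every point of $Y$.

Choose a smooth embedding $X:Y\to\mathbb R^N$ with $X(\infty)=0$. In the original coordinates, $X=O(|x|^{-1/2})$ and $\nabla X=O(|x|^{-3/2})$. A $C^1$ form on $Y$ vanishing at $\infty$ is $O(|x|^{-2})$, and so lies in $L^2$. For any $C^1$ form $\omega$ define
$$D_r\omega:=D_r(\omega-d\varphi),\qquad\varphi\in C^\infty(Y),\quad d\varphi(\infty)=\omega(\infty).$$
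This does not depend on $\varphi$. The extended operator is continuous in the $C^1$ norm and annihilates exact forms.

Let $\psi=\nu\cdot X$ with $|\nu|=1$, and put $F(\lambda):=\|D_r(e^{i\lambda\psi}dX_q)\|^2$. Then
$$F(0)=0,\qquad F''(0)=2\|D_r(\psi\,dX_q)\|^2,\qquad F^{(4)}(\lambda)=((\mathrm{ad}_\psi^4T_r)u,u),$$
where $u=e^{i\lambda\psi}\nabla X_q$. Although $u$ need not lie in $L^2$, Lemma 3.1(a) bounds the last form by $Cr^4\int(1+|x|)^{-6}|u|^2dx$. So the form extends to this $u$, and (5.5) remains valid for it. The formulas follow by replacing $\nabla X_q$ with $\nabla(\zeta(x/R)X_q)$, where $\zeta$ is a cutoff, and letting $R\to\infty$ by dominated convergence.

Apply Taylor's formula to $F(\lambda)+F(-\lambda)$ and use $F\ge0$. With
$$\epsilon_r:=r^4+\sum_{p,q}\|D_r(X_p\,dX_q)\|^2,$$
we obtain, for $k\in\mathbb R^N$,
$$\|D_r(e^{ik\cdot X}dX_q)\|^2\le2|k|^2\epsilon_r+r^4|k|^4\eta_r(k).\tag{5.6}$$
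Here $0\le\eta_r(k)\le C$, and $\eta_r(k)\to0$ for each $k$.

**Step 5: the defect vanishes.** By the Sobolev extension theorem for a submanifold, every $\omega\in\mathsf H^4(Y)$ can be written as $\sum_q\varphi_q(X)\,dX_q$ with
$$\|\varphi_q\|_{\mathsf H^{(N+5)/2}(\mathbb R^N)}\le C\|\omega\|_{\mathsf H^4}.$$
The Cauchy–Schwarz inequality then gives $\int(1+|k|^2)|\hat\varphi_q|\,dk\le C\|\omega\|_{\mathsf H^4}$. Fourier inversion and (5.6) yield
$$\|D_r\omega\|^2\le C\epsilon_r\|\omega\|_{\mathsf H^4}^2.$$
So every sequence $r\to0$ has a subsequence along which $\epsilon_r^{-1}(D_r\cdot,D_r\cdot)$ converges pointwise to a bounded nonnegative form $Q$ on $\mathsf H^4(Y)$.

We check the hypotheses of Lemma 3.2(b).

- The form $Q$ vanishes on exact forms.
- It is local. Of two disjoint supports, one is compact in $\mathbb R^3$. Near it the $L^2$ representative of the other form is exact, so $T_r$ annihilates it there for small $r$.
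- By (5.6), $Q(e^{ik\cdot X}dX_q)\le2|k|^2$. Fourier inversion then gives $Q(e^{i\lambda\nu\cdot X}\omega)=O(\lambda^2)$ for smooth $\omega$. Near any point, three of the $X_q$ are coordinates.

By Lemma 3.2 and (∗), $Q(\omega)=\int_Ym(d\omega,d\omega)$ with a finite nonnegative measure $m$. By continuity this holds on all of $\mathsf H^4(Y)$. Since $\epsilon_r\ge r^4$, (5.4) gives $Q(a_i)=0$. The $da_i$ form a basis at every point, so $m=0$.

Every subsequential limit is thus zero, that is, $\|D_r\omega\|^2=o(\epsilon_r)$ for each $\omega$. Taking $\omega=X_p\,dX_q$ shows that $\epsilon_r/r^4\to1$. Hence $\|D_rf\|=o(r^2)$ for every test field $f$.

**Step 6: the field equation.** We have shown that, at every $t\in I$,
$$r^{-2}\big(U(t+r)+U(t-r)-2U(t)\big)f\to-U(t)\,\nabla\times\nabla\times f.$$
By Schwarz's classical theorem, a continuous real function whose second symmetric derivative vanishes everywhere is affine. Subtract from $U(t)f$ a double primitive of the right side, and apply this theorem to scalar products with fixed vectors. This proves (5.1).

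By (4.1), (4.2) and (5.1),
$$\frac d{dt}(\xi,\dot Uf)=-(E,\nabla\times\nabla\times f).$$
Inserting this into (4.4) gives
$$\partial_t(\partial_tE+J)=-\nabla\times\nabla\times E=\partial_t\nabla\times B.$$
The interval $I$ was arbitrarily large, and all fields vanish in the remote past. Thus $\nabla\times B-\partial_tE=J$, which proves Theorem 2.2(iii). ∎

**Existence of frames.** Put $s=|x|$. Choose smooth radial functions $\beta>0$ and $\gamma$, with $\beta=s^{-3}$ for $s\ge1$, $\gamma=1$ for $s\le1$ and $\gamma=0$ for $s\ge2$. For $e\in\mathbb R^3$ put
$$h_e:=\nabla\times(\beta\,e\times x)+\gamma\,e\times x=2\beta\,e_\parallel+(2\beta+s\beta')e_\perp+\gamma\,e\times x,$$
where $e_\parallel,e_\perp$ are the components of $e$ along and across $x$.

This field is solenoidal, and is a pure dipole field for $s\ge2$. It is therefore the field of the coil $\nabla\times h_e$, whose moment is $4\pi e$. The map $e\mapsto h_e(x)$ has determinant
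$$2\beta\big((2\beta+s\beta')^2+s^2\gamma^2\big).$$
This is positive everywhere, since $s\gamma>0$ for $0<s\le1$, while $2\beta+s\beta'\ne0$ for $s=0$ and for $s\ge1$. Any basis of vectors $e$ thus gives a frame, which can be scaled and translated into any ball.

**Two coils do not suffice.** Consider the retarded solutions of
$$\partial_tE=\nabla\times K-J,\qquad\partial_tK=-\nabla\times E-\Gamma(x,E,K),\tag{5.7}$$
where $\Gamma$ is uniformly Lipschitz in $(E,K)$, $\Gamma(x,0,0)=0$ and $\Gamma\cdot K\ge0$. The Gauss law is immediate. The standard local energy estimate gives the fourth and sixth principles, and
$$w_J(t)=\tfrac12\|E\|^2+\tfrac12\|K\|^2+\int_{-\infty}^t(\Gamma,K)\,ds.$$
The fifth principle holds whenever $\Gamma=\Gamma(x,K)$ is monotone in $K$. In particular, the six principles admit nonlinear laws.

If such a law is Maxwellian, then $K-B$ is a gradient, so $\|K\|^2=\|B\|^2+\|K-B\|^2$. Comparing the energy identities forces $K=B$ and $\Gamma\cdot B=0$ along every Maxwell solution.

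Given two coils, choose a measurable unit field $e(x)$ orthogonal to $h_1(x)$ and $h_2(x)$, and put $\Gamma=(e\cdot K)e$. For every $j$ in their span, (2.4) solves (5.7) with $K=B$. Together with (ii), this gives $\mathcal E(j)=\mathcal N(j)$. The law is not Maxwellian, because $e$ cannot be orthogonal to all three fields of a frame. This completes the proof of Theorem 2.2. ∎

**Remark 5.1.** For nonlinear laws the fifth principle cannot be weakened to $w_J\ge0$. In (5.7) take $\Gamma=\kappa(|E|)K/(1+|K|)$, where $\kappa\ge0$ is bounded, Lipschitz, and vanishes exactly on $[0,1]$. For slowly varying $\chi$, (2.4) solves (5.7), and the proof of (ii) applies with $K$ in place of $H$. So $\mathcal E=\mathcal N$ for *every* coil. Yet $\Gamma\cdot B\neq0$ on strong Maxwell fields, so the law is not Maxwellian.

## 6. Conclusion

The three principles of [1] amount to the Gauss law. Combined with incremental passivity, continuity and a signal velocity $c$, they yield the Poynting inequality (2.3) and, in the units of [1], the sharp bound
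$$\mathcal E(j)\ge\frac1{8\pi c^2}\iint\frac{j(x)\cdot j(x')}{|x-x'|}\,dx\,dx'.$$
This extends the case $\varepsilon=1$ of the bound in [7] to laws that may be nonlinear, anisotropic, and variable in space and time.

The Maxwell law is the only one that attains the bound on a frame of three coils, and the number three is optimal. Superposition and Poincaré covariance of the fields are then consequences. The theorem uses exact equalities at arbitrarily large currents, and we have not proved a stability estimate for approximate ones. It concerns the field equations only, and is independent of the modified Lorentz force proposed in [1].
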